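\documentclass[a4paper,12pt]{amsart}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\bmu{{\boldsymbol{\mu}}}
\def\eps{\varepsilon}
\def\ch{\mathrm{ch}}
\def\wt{\mathrm{wt}}
\def\Log{\mathrm{Log}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Macdonald connection coefficients]{On the positivity of Macdonald connection coefficients at $q=t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali and D'Adderio extended the Matchings-Jack conjecture and the $b$-conjecture of Goulden and Jackson to Macdonald polynomials. We prove both of their conjectures in the case $q=t$, for all triples of partitions. This follows from a subtraction-free formula for the corresponding deformation of connected Hurwitz numbers, valid for a base of any genus and any number of branch points. As an application, we obtain a positivity property of twisted $E$-polynomials of character varieties.
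\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Connection coefficients}

We use the standard notation for partitions and symmetric functions~\cite{Ma95}. In particular, $n(\lambda)=\sum_i(i-1)\lambda_i$, and $H_\lambda$ is the product of the hook lengths $h(\square)$ of $\lambda$. We write $[m]_t=1+t+\dots+t^{m-1}$.

By the Frobenius formula, the coefficient of $p_\pi[X_1]p_\mu[X_2]p_\nu[X_3]$ in
\begin{equation}\label{eq:classical}
\sum_\lambda H_\lambda\, s_\lambda[X_1]s_\lambda[X_2]s_\lambda[X_3]
\end{equation}
is the weighted number of coverings of the sphere with three branch points of profiles $\pi,\mu,\nu$. The logarithm of this series counts the connected coverings.

Goulden and Jackson~\cite{GoJa96} replaced the Schur functions here by Jack polynomials with parameter $\alpha=1+b$. They conjectured that the normalized coefficients of the new series (the Matchings-Jack conjecture) and of its logarithm (the $b$-conjecture) are polynomials in $b$ with non-negative integer coefficients. Polynomiality was proved by Do\l\k{e}ga and F\'eray~\cite{DoFe16,DoFe17}, and integrality in the first conjecture by Ben Dali~\cite{Be23}. Chapuy and Do\l\k{e}ga~\cite{ChDo22} proved positivity in the case when only the length of one of the three partitions is recorded.

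\subsection{The conjectures of Ben Dali and D'Adderio}

Let $J_\lambda$ be the integral form of the Macdonald polynomial. Set
\[
t=1+\gamma,\qquad q=1+\alpha\gamma,\qquad \alpha=1+b.
\]
Ben Dali and D'Adderio~\cite{BeDA24} introduced the series
\begin{equation}\label{eq:BDA}
\mathcal{Z}=\sum_\lambda t^{-2n(\lambda)}q^{n(\lambda')}\,
\frac{J_\lambda[X_1]J_\lambda[X_2]J_\lambda[X_3]}{(1-t)^{|\lambda|}\langle J_\lambda,J_\lambda\rangle_{q,t}}.
\end{equation}
For $\pi,\mu,\nu\vdash d$, write the coefficients of $p_\pi[X_1]p_\mu[X_2]p_\nu[X_3]$ in $\mathcal{Z}$ and in $\log\mathcal{Z}$ as
\[
\frac{\mathbf{c}^\pi_{\mu,\nu}}{\langle p_\pi,p_\pi\rangle_{q,t}}
\qquad\text{and}\qquad
\frac{\mathbf{h}^\pi_{\mu,\nu}}{\alpha[d]_q},
\]
respectively. Conjectures 7 and 8 in~\cite{BeDA24} state that
\begin{equation}\label{eq:conj}
(1+\gamma)^{d(d-1)}z_\mu z_\nu\,\mathbf{c}^\pi_{\mu,\nu}
\qquad\text{and}\qquad
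(1+\gamma)^{d(d-1)}z_\pi z_\mu z_\nu\,\mathbf{h}^\pi_{\mu,\nu}
\end{equation}
are polynomials in $b$ and $\gamma$ with non-negative integer coefficients. For a recent study of the $(q,t)$-deformed Goulden-Jackson product, see~\cite{Th26}.

\subsection{The case $q=t$}

The series~\eqref{eq:BDA} deforms~\eqref{eq:classical} in two independent directions. On the axis $\gamma=0$ it is the series of Goulden and Jackson. On the axis $b=0$, that is, for $q=t$, we have $J_\lambda=\prod_\square(1-t^{h(\square)})\,s_\lambda$, so it becomes
\begin{equation}\label{eq:qt}
\mathcal{Z}|_{q=t}=\sum_\lambda c_\lambda t^{\kappa(\lambda)}\,s_\lambda[X_1]s_\lambda[X_2]s_\lambda[X_3],
\end{equation}
where
\[
c_\lambda=t^{-n(\lambda)}\prod_{\square\in\lambda}[h(\square)]_t,
\qquad \kappa(\lambda)=n(\lambda')-n(\lambda).
\]
Its coefficients are sums of products of three characters of the symmetric group with weights depending on $t$. The characters have both signs, and the logarithm brings in more signs. As far as we know, neither conjecture has been proved on this axis.

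In this paper we prove both of them there. In fact, we obtain positivity in the variable $\gamma^2/(1+\gamma)$, which is stronger than positivity in $\gamma$. Our argument uses in an essential way that $q=t$. It gives no information on the coefficients of positive powers of $b$, and the two-parameter conjectures remain open.

\subsection{Hecke algebras and counting on surfaces}

The Laurent polynomials $c_\lambda$ are the Schur elements of the Hecke algebra. Deformations of Hurwitz numbers built from this algebra appear in $q$-deformed Yang-Mills theory~\cite{HaRaTo06} and in the field theory of Fock, Tatitscheff, and Thomas~\cite{FoTaTh21}, who prove positivity in $t$ for some of their invariants. The same weights occur in the point counts of character varieties by Hausel, Letellier, and Rodriguez-Villegas~\cite{HaLeRo11}. For split conjugacy classes, one of which is regular, Mellit's cell decomposition~\cite{Me19} shows that these counts are positive in $t-1$.

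In~\eqref{eq:qt} the weights come from the Hecke algebra, while the characters come from the symmetric group. We therefore use the Hecke algebra only to expand the weights, and we carry out the multiplication in the symmetric group. The expansion is based on the descending diagram algorithm of knot theory, used for closed braids by Jaeger~\cite{Ja91} and for the solid torus by Turaev~\cite{Tu88}. The main point is that this algorithm is compatible with erasing strands. This is what allows us to take the logarithm.

\subsection{Hecke algebras}\label{sec:hecke}

Let $v=t^{1/2}$ and $\xi=v-v^{-1}$. The Hecke algebra of $S_d$ over $\Q(v)$ is generated by $T_1,\dots,T_{d-1}$, subject to the braid relations and to $T_i=T_i^{-1}+\xi$. Its irreducible modules $V_\lambda$, $\lambda\vdash d$, have dimensions $f_\lambda=d!/H_\lambda$, and $T_i$ acts on $V_{(d)}$ by $v$. For an element $\beta$ of this algebra, set
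\[
\ch(\beta)=\sum_{\lambda\vdash d}\mathrm{tr}(\beta,V_\lambda)\,s_\lambda .
\]
We need the following three facts.
\begin{enumerate}
\item The algebra has a basis $T_w$, $w\in S_d$, given by reduced words. We have $T_wT_{w'}=T_{ww'}$ if the numbers of inversions add up. In particular, $T_{ws_i}$ is equal to $T_wT_i$ if $w(i)<w(i+1)$, and to $T_wT_i^{-1}$ otherwise; here $s_i=(i,i+1)$.
\item The element $\sum_w T_wT_{w^{-1}}$ acts on $V_\lambda$ by the scalar $f_\lambda c_\lambda$. If $w_0$ is the longest permutation, then $T_{w_0}^2$ acts on $V_\lambda$ by $t^{\kappa(\lambda)}$. See~\cite[Sections 7.2, 9.2, 9.4]{GePf00}.
\item Split $\{1,\dots,d\}$ into intervals of lengths $m_1,\dots,m_l$. Let $w$ send the least element of each interval to its greatest element, and every other $i$ to $i-1$. Then Ram's Frobenius formula~\cite{Ra91} gives $\ch(T_w)=A_{m_1}\cdots A_{m_l}$, where
\begin{equation}\label{eq:A}
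A_m=\frac{1}{\xi}\sum_{\rho\vdash m}\frac{p_\rho}{z_\rho}\prod_{i=1}^{\ell(\rho)}\left(v^{\rho_i}-v^{-\rho_i}\right).
\end{equation}
\end{enumerate}
For instance, $\ch(T_1)=vs_{(2)}-v^{-1}s_{(1,1)}=A_2$ for $d=2$.

\section{Deformed Hurwitz numbers and their positivity}

This section contains the statements and the proofs of the main results.

\subsection{The positivity theorems}

\begin{theorem}\label{thm1}
Let $q=t$. For all $d\geq 1$ and all $\pi,\mu,\nu\vdash d$, both expressions~\eqref{eq:conj} are polynomials in $\gamma$ with non-negative integer coefficients.
\end{theorem}

We deduce this from a more general statement. Fix integers $g,a,j\geq 0$ and $k\geq 1$, and consider the series
\begin{equation}\label{eq:Z}
Z=\sum_\lambda H_\lambda^{2g-2+k}\left(\frac{c_\lambda}{H_\lambda}\right)^{a}t^{j\kappa(\lambda)}\,s_\lambda[X_1]\cdots s_\lambda[X_k].
\end{equation}
The series~\eqref{eq:qt} is the case $g=0$, $k=3$, $a=j=1$.

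For a tuple $\bmu=(\mu^1,\dots,\mu^k)$ of partitions of $d$, set $p_\bmu=\prod_i p_{\mu^i}[X_i]$ and $z_\bmu=\prod_i z_{\mu^i}$. Using the Hall scalar product in each alphabet, we define
\[
Z_\bmu=\langle Z,p_\bmu\rangle,\qquad L_\bmu=\langle\log Z,p_\bmu\rangle .
\]
We denote by $\eps(\rho)$ the residue of $|\rho|-\ell(\rho)$ modulo $2$, and we set $\eps(\bmu)=\sum_i\eps(\mu^i)$.

Let $x=\xi^2=t-2+t^{-1}$. We introduce two cones of Laurent polynomials,
\[
C_0=\Q_{\geq 0}[x],\qquad C_1=(t-t^{-1})\,\Q_{\geq 0}[x].
\]
Since $(t-t^{-1})^2=x(x+4)$, we have $C_\eps C_{\eps'}\subset C_{\eps+\eps'}$, with the indices taken modulo $2$.

\begin{theorem}\label{thm2}
For all $g,a,j,k$, and $\bmu$, both $Z_\bmu$ and $L_\bmu$ belong to $C_{\eps(\bmu)}$.
\end{theorem}

An explicit formula for them, in which every term belongs to this cone, is given in Proposition~\ref{prop:formula}.

\subsection{A state sum for positive braids}

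Consider a product $T_{i_1}\cdots T_{i_N}$. We draw it from top to bottom as a diagram $\D$ of $d$ wires, where the $r$-th crossing exchanges the wires at the positions $i_r$ and $i_r+1$.

A \emph{state} is a subset $S$ of the set of crossings. We smooth each crossing in $S$, that is, we replace it by two vertical segments. The resulting diagram consists of $d$ \emph{arcs} going from top to bottom. If we join the bottom end at each position to the top end at the same position, the arcs form several \emph{closed curves}.

We number the arcs by $1,\dots,d$ as follows. Among the arcs that are not yet numbered, take the one with the leftmost top end. Walk along its closed curve and number the arcs consecutively as they are met. Repeat until all arcs are numbered.

Each crossing of $\D$, smoothed or not, is visited by two different arcs. We call them \emph{left} and \emph{right} according to their positions just above the crossing. A state $S$ is \emph{admissible} if at every crossing in $S$ the left arc has the greater number. If the closed curves consist of $m_1,\dots,m_l$ arcs, we set
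\[
\wt(S)=\xi^{|S|}A_{m_1}\cdots A_{m_l}.
\]

\begin{proposition}\label{prop:state}
The function $\ch(T_{i_1}\cdots T_{i_N})$ is the sum of $\wt(S)$ over all admissible states $S$.
\end{proposition}

For example, the admissible states for $T_1^2$ are the empty set and the lower crossing, and $\ch(T_1^2)=A_1^2+\xi A_2$. The proof consists of two steps.

\subsubsection{Expansion of the braid}
For a state $S$, let $\beta_S$ be the ordered product of $T_{i_r}^{\pm1}$ over $r\notin S$. The exponent is $+1$ if the left arc at the $r$-th crossing has the smaller number, and $-1$ otherwise. We claim that
\begin{equation}\label{eq:expansion}
T_{i_1}\cdots T_{i_N}=\sum_{S\text{ admissible}}\xi^{|S|}\beta_S .
\end{equation}

Let us walk along the diagram according to the numbering rule, and decide what to do with a crossing when we reach it for the first time. If we come from the left, we keep the factor $T_{i_r}$ and go through the crossing. If we come from the right, we substitute $T_{i_r}=T_{i_r}^{-1}+\xi$ and treat the two terms separately. In the first term we go through the crossing, and in the second term we smooth it. At the second visit we follow the decision already made.

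At the end we obtain a sum of terms, each determined by its set $S$ of smoothed crossings. The walk that produced this term is the one that numbers the arcs of $S$. The first visit to a crossing is made by the arc with the smaller number. Hence $S$ is admissible, and the term is $\xi^{|S|}\beta_S$. Conversely, if $S$ is admissible, then the walk along its arcs reaches each crossing of $S$ first from the right. So $S$ does occur, and~\eqref{eq:expansion} is proved.

\subsubsection{The trace of $\beta_S$}
Let $y_r(i)$ be the number of the arc that occupies the position $i$ after $r$ crossings. Thus $y_0,\dots,y_N\in S_d$. If $r\in S$, then $y_r=y_{r-1}$. If $r\notin S$, then $y_r=y_{r-1}s_{i_r}$, and fact (1) of Section~\ref{sec:hecke} gives $T_{y_r}=T_{y_{r-1}}T_{i_r}^{\pm1}$, with the same exponent as in $\beta_S$. Therefore, $\beta_S=T_{y_0}^{-1}T_{y_N}$.

The numbers of the arcs of one closed curve form an interval. The arc that ends at the position $i$ is the cyclic predecessor of the arc that starts at the position $i$. So $y_N=wy_0$, where $w$ is the permutation described in fact (3).

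The inversions of $w$ are the pairs formed by the least element of an interval and another element of the same interval. By the numbering rule, the least element of each interval stands in the sequence $y_0(1),\dots,y_0(d)$ to the left of all its other elements. Hence the numbers of inversions of $w$ and $y_0$ add up, and
\[
\beta_S=T_{y_0}^{-1}T_wT_{y_0}.
\]
By fact (3), $\ch(\beta_S)=A_{m_1}\cdots A_{m_l}$. Together with~\eqref{eq:expansion}, this proves Proposition~\ref{prop:state}.

\subsection{Connected states}

Let $B$ be a finite set of positive integers, and let $\prec$ be any total order on it. We define a diagram $\D(B,\prec)$ whose wires are indexed by $B$ and are arranged at the top in the usual increasing order.

The upper half of the diagram is the insertion sort. We take the elements $i\in B$ in increasing order, and move the wire $i$ to the left across all wires $i'$ such that $i'<i$ and $i'\succ i$. It meets them in $\prec$-decreasing order. At the end the wires are arranged according to $\prec$. The lower half is the mirror image of the upper half, so every wire returns to its initial position.

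These diagrams have two properties.
\begin{enumerate}
\item[(a)] In the upper half two wires cross at most once. So the diagram represents $T_wT_{w^{-1}}$ for some $w\in S_{|B|}$. This is a bijection between the orders $\prec$ and the permutations $w$, and the reverse of the usual order corresponds to $w_0$.
\item[(b)] If $B'\subset B$ and we erase all wires outside $B'$, we obtain the diagram $\D(B',\prec)$. Indeed, whether two wires cross, and which of two crossings comes first, depends only on the restrictions of $<$ and $\prec$ to the wires involved.
\end{enumerate}

A state $S$ defines a graph on $B$, in which each crossing in $S$ joins its two wires by an edge. We call $S$ \emph{connected} if this graph is connected. Denote by $W(B,\prec)$ the sum of the weights of all admissible states, and by $W^\circ(B,\prec)$ the sum of the weights of the connected admissible states.

\begin{proposition}\label{prop:connected}
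We have
\begin{equation}\label{eq:factor}
W(B,\prec)=\sum_{P}\prod_{B'\in P}W^\circ(B',\prec),
\end{equation}
where $P$ runs over the set partitions of $B$. The coefficient of $p_\rho$ in $W^\circ(B,\prec)$ belongs to $C_{\eps(\rho)}$.
\end{proposition}

\subsubsection{Proof of the factorization}
Fix $P$. By (b), the states whose graph has the set of components $P$ correspond bijectively to the collections of connected states $S_{B'}$ of the diagrams $\D(B',\prec)$, $B'\in P$.

An arc passes from one wire to another only at a smoothed crossing, and each wire returns to its initial position. Therefore, each closed curve lies on the wires of a single block $B'$. After we erase the other wires, it becomes a closed curve of $S_{B'}$ with the same number of arcs. So $\wt(S)=\prod_{B'}\wt(S_{B'})$.

To compare the numbers of two arcs, we first compare the leftmost top ends of their closed curves. If the curve is the same, we compare their places along it, starting from this end. For two arcs in the same block, neither comparison changes when the other wires are erased. The notions of the left and the right arc do not change either. Thus $S$ is admissible if and only if all $S_{B'}$ are admissible, and~\eqref{eq:factor} follows.

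\subsubsection{Proof of the positivity}
Let $d=|B|$, and let $S$ be a state with $l$ closed curves. The total number $N$ of crossings is even. The arcs define a permutation with $l$ cycles that is a product of $N-|S|$ transpositions. Hence $|S|\equiv d-l \pmod 2$.

Set $U_m=(v^m-v^{-m})/\xi$. By~\eqref{eq:A}, the coefficient of $p_\rho$ in $\wt(S)$ vanishes if $\ell(\rho)<l$. Otherwise it is a non-negative rational multiple of
\begin{equation}\label{eq:term}
\xi^{|S|+\ell(\rho)-l}\,U_{\rho_1}U_{\rho_2}\cdots U_{\rho_{\ell(\rho)}}.
\end{equation}
The exponent of $\xi$ is non-negative and has parity $\eps(\rho)$.

Let $\eta=v+v^{-1}$. Then $U_m$ is the Chebyshev polynomial
\[
U_m=\prod_{r=1}^{m-1}\left(\eta-2\cos\frac{\pi r}{m}\right)\in\Z[\eta].
\]
Since $\eta^2=x+4$, the product of the factors with the indices $r$ and $m-r$ is $x+4\sin^2(\pi r/m)$. So $U_m\in C_0$ for odd $m$, and $U_m\in\eta C_0$ for even $m$. The number of even parts of $\rho$ has parity $\eps(\rho)$. Therefore,~\eqref{eq:term} belongs to $C_0$ if $\eps(\rho)=0$, and to $\xi\eta\, C_0=C_1$ if $\eps(\rho)=1$. Proposition~\ref{prop:connected} is proved.

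\subsection{Return to the symmetric group}

For $B=\{1,\dots,d\}$, we define two symmetric functions of degree $d$,
\[
K'_d=\frac{1}{d!}\sum_{\prec}W^\circ(B,\prec),\qquad K''_d=W^\circ(B,>).
\]
For example, $K'_1=K''_1=p_1$ and $2K'_2=K''_2=\left(xp_1^2+(t-t^{-1})p_2\right)/2$.

The restrictions of a uniformly random order to disjoint subsets are independent and uniform. Let us average~\eqref{eq:factor} over $\prec$, and compute the left hand side by Proposition~\ref{prop:state}, property (a), and fact (2). We obtain
\begin{equation}\label{eq:K1}
\sum_{\lambda\vdash d}f_\lambda\frac{c_\lambda}{H_\lambda}\,s_\lambda
=\frac{1}{d!}\,\ch\Big(\sum_wT_wT_{w^{-1}}\Big)
=\sum_P\prod_{B'\in P}K'_{|B'|}.
\end{equation}
In the same way, the reverse order gives
\begin{equation}\label{eq:K2}
\sum_{\lambda\vdash d}f_\lambda t^{\kappa(\lambda)}s_\lambda
=\ch\left(T_{w_0}^2\right)
=\sum_P\prod_{B'\in P}K''_{|B'|}.
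\end{equation}

For a permutation $\tau$, denote by $p_\tau$ the power sum indexed by its cycle type. Define functions $\varphi'$ and $\varphi''$ of the cycle type by
\[
K'_d=\sum_{\tau\in S_d}\varphi'(\tau)p_\tau,\qquad K''_d=\sum_{\tau\in S_d}\varphi''(\tau)p_\tau .
\]
By Proposition~\ref{prop:connected}, their values belong to $C_0$ on even permutations and to $C_1$ on odd permutations.

Following~\cite{CoMiSnSp07}, we call a \emph{partitioned permutation} a pair $(\tau,P)$, where $\tau\in S_d$ and $P$ is a set partition of $\{1,\dots,d\}$ into $\tau$-invariant blocks. Consider the central element
\[
\Phi'=\sum_{(\tau,P)}\Big(\prod_{B\in P}\varphi'(\tau|_B)\Big)\,\tau
\]
of the group algebra of $S_d$, and define $\Phi''$ similarly.

The linear map $\tau\mapsto p_\tau=\sum_\lambda\chi^\lambda(\tau)s_\lambda$ sends a central element with the eigenvalues $\phi_\lambda$ to $\sum_\lambda f_\lambda\phi_\lambda s_\lambda$. It sends $\Phi'$ and $\Phi''$ to the right hand sides of~\eqref{eq:K1} and~\eqref{eq:K2}. Thus $\Phi'$ and $\Phi''$ act in the irreducible representation $\lambda$ of $S_d$ by $c_\lambda/H_\lambda$ and $t^{\kappa(\lambda)}$, respectively.

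\subsection{An explicit formula}

A \emph{configuration} of degree $d$ consists of permutations $u_1,u'_1,\dots,u_g,u'_g,\sigma_1,\dots,\sigma_k\in S_d$ and partitioned permutations $(\tau_1,P_1),\dots,(\tau_{a+j},P_{a+j})$ such that
\begin{equation}\label{eq:relation}
[u_1,u'_1]\cdots[u_g,u'_g]\;\sigma_1\cdots\sigma_k\;\tau_1\cdots\tau_{a+j}=1 .
\end{equation}
Its \emph{type} is the tuple of the cycle types of $\sigma_1,\dots,\sigma_k$. Its \emph{weight} is
\[
\prod_{r=1}^{a}\prod_{B\in P_r}\varphi'(\tau_r|_B)\prod_{r=a+1}^{a+j}\prod_{B\in P_r}\varphi''(\tau_r|_B).
\]
A subset of $\{1,\dots,d\}$ is \emph{closed} if it is invariant under all these permutations and is a union of blocks of each $P_r$. A configuration is \emph{connected} if it has no non-empty proper closed subset.

\begin{proposition}\label{prop:formula}
The sum of the weights of all configurations of type $\bmu$ is $d!\,Z_\bmu/z_\bmu$. The sum of the weights of the connected ones is $d!\,L_\bmu/z_\bmu$.
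\end{proposition}

\subsubsection{Proof}
The central elements $\Theta=\sum_{u,u'}[u,u']$ and $\Sigma_i=\sum_\sigma p_\sigma[X_i]\,\sigma$ act in the representation $\lambda$ by $H_\lambda^2$ and $H_\lambda s_\lambda[X_i]$, respectively. The coefficient of the identity in a central element with the eigenvalues $\phi_\lambda$ is $d!\sum_\lambda\phi_\lambda/H_\lambda^2$. Hence the coefficient of the identity in
\[
\frac{1}{d!}\,\Theta^g\,\Sigma_1\cdots\Sigma_k\,(\Phi')^a(\Phi'')^j
\]
is the degree $d$ part of~\eqref{eq:Z}. Expanding the product, we obtain the first statement. In other words, $Z$ is the exponential generating function for weighted configurations.

The minimal non-empty closed subsets form a set partition of $\{1,\dots,d\}$, and a configuration restricts to a connected configuration on each of them. Conversely, any connected configurations on the blocks of a set partition combine into one configuration. Both the weight and the monomial $p_\bmu$ are multiplicative under this operation. So the second statement follows from the exponential formula.

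\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof}

By~\eqref{eq:relation}, the number of odd permutations among $\tau_1,\dots,\tau_{a+j}$ has parity $\eps(\bmu)$. So the weight of each configuration of type $\bmu$ belongs to $C_{\eps(\bmu)}$. Theorem~\ref{thm2} now follows from Proposition~\ref{prop:formula}.

Set $M=(a+j)\binom{d}{2}$, and suppose that $a\leq 2g-2+k$. We claim that
\begin{equation}\label{eq:gamma}
t^MZ_\bmu\in\Z_{\geq0}[\gamma],\qquad t^ML_\bmu\in\Z_{\geq0}[\gamma].
\end{equation}

The sum of the hook lengths of $\lambda$ is $n(\lambda)+n(\lambda')+|\lambda|$, so the degree of $c_\lambda$ in $t$ is $n(\lambda')$. For $\lambda\vdash d$, both $n(\lambda')$ and $\kappa(\lambda)$ are at most $\binom d2$. Thus the degree of $Z_\bmu$ is at most $M$. The same holds for $L_\bmu$, since $\binom{d_1}{2}+\binom{d_2}{2}\leq\binom{d_1+d_2}{2}$. By Theorem~\ref{thm2}, both expressions in~\eqref{eq:gamma} are then non-negative linear combinations of the polynomials
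\begin{align*}
t^Mx^r&=\gamma^{2r}(1+\gamma)^{M-r}, && 0\leq r\leq M,\\
t^M(t-t^{-1})x^r&=\gamma^{2r+1}(2+\gamma)(1+\gamma)^{M-r-1}, && 0\leq r\leq M-1.
\end{align*}
So they belong to $\Q_{\geq0}[\gamma]$.

It remains to check integrality. The characters of $S_d$ are integers, so $Z_\bmu\in\Z[t^{\pm1}]$. To pair a series with $p_\bmu$, one applies the derivation $m\,\partial/\partial p_m[X_i]$ for each part $m$ of each $\mu^i$, and then sets all power sums to zero. An iterated derivative of $\log Z$ is a polynomial with integer coefficients in $1/Z$ and the iterated derivatives of $Z$. The constant term of $Z$ is $1$, so $L_\bmu\in\Z[t^{\pm1}]$ as well. This proves~\eqref{eq:gamma}.

Now take $g=0$, $k=3$, $a=j=1$, and $\bmu=(\pi,\mu,\nu)$. Then $M=d(d-1)$. For $q=t$ we have $\alpha=1$ and $\langle p_\pi,p_\pi\rangle_{q,t}=z_\pi$, so the expressions~\eqref{eq:conj} are equal to $t^MZ_\bmu$ and $[d]_t\,t^ML_\bmu$. Since $[d]_t\in\Z_{\geq0}[\gamma]$, Theorem~\ref{thm1} is proved. Note that the factor $[d]_t$ is not needed for positivity.

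\section{Examples and character varieties}

Here we look at several special cases of the series~\eqref{eq:Z}.

\subsection{Small degrees}

For the series~\eqref{eq:qt}, a direct computation gives
\begin{align*}
L_{(1,1),(1,1),(1,1)}&=x^2+5x,\\
L_{(2),(2),(1,1)}&=x^2+5x+4,\\
L_{(2),(2),(2)}&=(t-t^{-1})(x+3),\\
L_{(3),(3),(3)}&=(x+3)(x^5+11x^4+43x^3+70x^2+41x+3).
\end{align*}
In general, the value of $L_\bmu/z_\bmu$ at $t=1$ is the Hurwitz number $h_\bmu$. It counts the connected coverings of a surface of genus $g$ with the branching profiles $\bmu$, each with the weight $1/|\mathrm{Aut}|$.

\subsection{Simple branch points}

Let $a=0$, $j=1$, and $t=e^{\theta}$. The sum of all transpositions acts in the representation $\lambda$ by $\kappa(\lambda)$. So in this case
\[
\frac{L_\bmu}{z_\bmu}=\sum_{r\geq0}h_{\bmu,r}\frac{\theta^r}{r!},
\]
where $h_{\bmu,r}$ is the connected Hurwitz number with $r$ additional simple branch points. By Theorem~\ref{thm2}, this series is a polynomial in $\sinh^2(\theta/2)$ with non-negative coefficients, multiplied by $\sinh\theta$ if $\eps(\bmu)=1$. For one-part double Hurwitz numbers this can also be seen from the product formula in~\cite{GoJaVa05}.

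\subsection{Twisted $E$-polynomials}

Suppose that $m=2g-2+k\geq0$. Consider the series of Hausel, Letellier, and Rodriguez-Villegas~\cite{HaLeRo11},
\[
\Omega=\sum_\lambda t^{(1-g)|\lambda|}\Big(t^{-n(\lambda)}\prod_{\square\in\lambda}(1-t^{h(\square)})\Big)^{m}\prod_{i=1}^k s_\lambda\left[\frac{X_i}{1-t}\right].
\]
For a tuple $\bmu$ of partitions of $d$, set $e=md+2-\sum_i\ell(\mu^i)$ and
\begin{equation}\label{eq:E}
E_\bmu(t)=(-1)^{e}\,t^{(md^2-kd)/2}(t-1)^2\,\langle\Log\Omega,p_\bmu\rangle,
\end{equation}
where $\mathrm{Log}$ is the plethystic logarithm.

If all $\mu^i$ are equal to $(1^d)$, then $E_\bmu$ is the $E$-polynomial of the generic $GL_d$-character variety of a surface of genus $g$ with regular semisimple monodromies at $k$ punctures~\cite{HaLeRo11}. For other $\bmu$ it is, up to sign, the $E$-polynomial twisted by an element of type $\bmu$ of the Weyl group $S_d^k$, see~\cite{Le15}. We use only the definition~\eqref{eq:E}.

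\begin{theorem}\label{thm3}
Suppose that the greatest common divisor of all parts of $\mu^1,\dots,\mu^k$ is $1$. Then
\[
E_\bmu(t)\prod_{i,r}[\mu^i_r]_t=\gamma^{e}Q_\bmu(\gamma),
\]
where $Q_\bmu$ is a polynomial with non-negative integer coefficients, and $Q_\bmu(0)=z_\bmu h_\bmu$.
\end{theorem}

If a connected covering with the profiles $\bmu$ exists, then $e$ is twice its genus. The assumption on the parts cannot be omitted: for $g=0$ and $\bmu=((3),(3),(3))$ one has $E_\bmu=t^2-3t+1$, which is negative at $t=1$.

\subsubsection{Proof}
The difference $\Log\Omega-\log\Omega$ contains only those monomials $p_\bmu$ in which all parts have a common divisor greater than $1$. So we may use the ordinary logarithm in~\eqref{eq:E}.

Take $a=m$ and $j=0$ in~\eqref{eq:Z}. To obtain $\Omega$ from $Z$, we multiply the degree $d$ part by $t^{(1-g)d}(1-t)^{md}$ and replace each $p_r[X_i]$ by $p_r[X_i]/(1-t^r)$. Both operations commute with the logarithm. Since $(md^2-kd)/2+(1-g)d=m\binom d2$, we get
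\[
E_\bmu(t)\prod_{i,r}[\mu^i_r]_t=(t-1)^{e}\,t^{m\binom d2}L_\bmu .
\]
By~\eqref{eq:gamma}, the polynomial $Q_\bmu=t^{m\binom d2}L_\bmu$ belongs to $\Z_{\geq0}[\gamma]$, and its value at $t=1$ is $z_\bmu h_\bmu$.

\end{document}
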